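\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\jobs}{\mathcal{J}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Scheduling with Many Shared Resources:\\
A Linear-Time EPTAS and Strong NP-Hardness on Three Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many shared resources scheduling, jobs are divided into classes, two jobs of one class may never run at the same time, and the makespan on $m$ identical machines is to be minimized.
Deppert, Jansen, Maack, Pukrop, and Rau gave a $3/2$-approximation, and approximation schemes that are doubly exponential in $1/\eps$ and need either a constant $m$ or additional machines.
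They left open whether there is a PTAS in general and whether there is an FPTAS for constant $m$.
We answer both questions.
First, we give a deterministic $(1+\eps)$-approximation for arbitrary $m$ that uses no additional machine and runs in time $2^{\Oh(\eps^{-4}\log^2(1/\eps))}+\Oh(n)$.
For constant $m$, the time drops to $2^{\Oh(1/\eps)}+\Oh(n)$.
Second, we show that the problem is strongly NP-hard on three machines, even if only one class has more than one job.
Thus, unless $\mathrm{P}=\mathrm{NP}$, an FPTAS exists exactly for $m\le 2$.
\end{abstract}

\section{Introduction}

We study many shared resources scheduling (MSRS).
An instance $I$ consists of $m$ identical machines and a set $\jobs$ of $n$ jobs with positive integer sizes $p_j$.
The jobs are partitioned into classes, one for each resource.
A \emph{schedule} gives each job $j$ a machine and a starting time $t(j)\ge0$, and the job then runs during $[t(j),t(j)+p_j)$.
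These intervals have to be disjoint for any two jobs that share a machine or a class.
We want to minimize the makespan $\max_j (t(j)+p_j)$, and we denote its optimal value by $\opt=\opt(I)$.

\subparagraph{State of the Art and Motivation.}
The problem goes back to Hebrard et al.~\cite{Hebrard}, who met it when planning satellite downloads and obtained the ratio $2m/(m+1)$.
Strusevich~\cite{Strusevich} reached this ratio with a faster algorithm, and the ratio $6/5$ for $m=2$.
D\'osa, Kellerer, and Tuza~\cite{Dosa} found an EPTAS for constant $m$.
Recall that a polynomial time approximation scheme (PTAS) is an EPTAS if its running time is $f(1/\eps)|I|^{\Oh(1)}$, and an FPTAS if moreover $f$ is a polynomial.

The closest work to ours, and the strongest published one we know of, is by Deppert et al.~\cite{DJMPR}.
It contains a $3/2$-approximation with running time $\Oh(n+m\log m)$, an EPTAS for constant $m$, and an EPTAS for general $m$ that uses $\floor{\eps m}$ additional machines.
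Both schemes are doubly exponential in $1/\eps$.
The authors ask whether a PTAS can do without the additional machines, and they point out that an FPTAS for constant $m$ had not been excluded.

\subparagraph{Results.}
Our first result removes the additional machines and one level of exponentiation.
Running times count arithmetic operations, and logarithms are binary unless a base is given.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$, a schedule on $m$ machines with makespan at most $(1+\eps)\opt$ can be computed deterministically in time $2^{\Oh(f)}+\Oh(n)$, where
\[
f=\min\Big\{\frac{\log^2(1/\eps)}{\eps^4},\ \frac{\log^2 m}{\eps^2},\ \frac{m\log m}{\eps}\Big\}.
\]
\end{theorem}

The second result shows that no stronger kind of scheme can be expected once there are three machines.

\begin{theorem}\label{thm:hard}
For every fixed $m\ge3$, MSRS is strongly NP-hard, even if only one class has more than one job.\footnote{The overview in \cite{DJMPR} describes the case of at most two such classes as polynomial. This cannot be meant literally, as that case contains $P2||C_{\max}$.}
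Hence it has no FPTAS unless $\mathrm{P}=\mathrm{NP}$.
For $m=2$ it has an FPTAS.
\end{theorem}

The schemes in \cite{DJMPR} create a gap between big and small jobs by the pigeonhole principle.
This makes the size threshold exponentially small, and the jobs inside the gap are the reason for the additional machines.
We need no such gap.
In Section~\ref{sec:structure}, we show that preempting only very small jobs is of little use, so that these jobs can be merged into packets of size about $\eps^3\opt$.
Section~\ref{sec:schemes} turns this into an algorithm, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\subparagraph{Further Related Work.}
Without resources the problem is $P||C_{\max}$, for which Jansen~\cite{Jansen} recently gave a scheme with running time $2^{\Oh(\eps^{-1}\log(1/\eps))}+\Oh(n)$.
Under the Exponential Time Hypothesis (ETH), time $2^{\Oh((1/\eps)^{1-c})}+|I|^{\Oh(1)}$ is impossible for every $c>0$~\cite{CJZ}, and MSRS inherits this bound.
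Our reduction passes through the problem with dedicated machines and a single resource, which was studied by Kellerer and Strusevich~\cite{KS}.

We build on several known ideas.
The proof of Lemma~\ref{lem:reduce} uses the forest argument of Lenstra, Shmoys, and Tardos~\cite{LST}, and we iterate it as in the partial coloring method~\cite{Spencer}.
We align jobs to a grid by stretching, as in \cite{DJMPR}.
The dynamic program combines the support bound of Eisenbrand and Shmonin~\cite{ES}, a decomposition into powers of two similar to \cite{JR,JKPT}, and the usual trimming of states (see \cite{Woeginger}).
Forcing a periodic schedule through the digits of the job sizes is in the spirit of Henning et al.~\cite{HJRS}.

\subparagraph{Preliminaries.}
We write $p(X)$ for the total size of a job set $X$ and assume $2\le m<n$, the other cases being trivial.
Starting times may be real, since rounding them down keeps a schedule with integer sizes valid.
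A \emph{timetable} gives starting times, but no machines, to some of the jobs, such that jobs of one class do not overlap and at most $m$ jobs run at any time.
The following lemma lets us discard a little of every class.

\begin{lemma}\label{lem:complete}
Suppose that a timetable has makespan at most $T$ and that the jobs missing from it have total size at most $\lambda$ in each class.
Then there is a schedule of all jobs with makespan at most $\max\{T,p(\jobs)/m\}+\lambda$.
If all sizes and starting times in the timetable are multiples of $\gamma$, it can be found in time $\Oh(n+T/\gamma)$.
\end{lemma}

\begin{proof}
We take the jobs of the timetable in the order of their starting times and append each one to a machine, without idle time.
Let $L$ be the current minimum machine load, and call a placed job \emph{late} if it ends after $L$.
If the class of the next job $j$ has a late job, we append $j$ to the machine of that job.
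Otherwise, we append $j$ to the first machine with load $L$.
Since $L$ never decreases and a machine with load $L$ has no late job, we maintain that two late jobs share a machine if and only if they share a class.
In particular, no conflict arises.

By induction, $j$ starts no later than its time $t(j)$ in the timetable.
In the first case, it directly follows a job of its own class, which ends by $t(j)$.
In the second case, at most $m-1$ of the earlier jobs end after $t(j)$, so $L\le t(j)$.

Now fix $L$ at its final value and merge the missing jobs of each class into one block.
If a class has a late job, we append its block to the machine of that job.
Each machine receives at most one such block.
All other classes are finished by time $L$, so their blocks may be appended anywhere.
We pass over the machines once and append these blocks to the current machine while its load is below $p(\jobs)/m$.
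This places all blocks within the claimed makespan.
For the running time, we use bucket sort and keep the machines in buckets indexed by their load.
\end{proof}

In Sections~\ref{sec:structure} and~\ref{sec:schemes}, we scale the sizes such that $\max\{p(\jobs)/m,\max_c p(c)\}=1$, where $c$ ranges over the classes.
Then $1\le\opt\le2$, the upper bound being Lemma~\ref{lem:complete} for the empty timetable.

\section{Merging the Tiny Jobs}\label{sec:structure}

In this section we prove the structural result behind our schemes.
For $\delta>0$, call a job \emph{tiny} if its size is below $\delta$.
In each class, we greedily merge tiny jobs into \emph{packets} with size in $[\delta,2\delta)$ until a \emph{remainder} of total size below $\delta$ is left.
Let $I_\delta$ be the instance in which each packet is a single job and the remainders are removed.
All its jobs have size at least $\delta$, and $\opt(I_\delta)\le2$ as above.

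\begin{theorem}\label{thm:structure}
The following bounds hold.
\begin{enumerate}
\item[(a)] For every $\delta>0$, we have $\opt(I_\delta)\le\opt+4\delta(2+\log_4m)$.
\item[(b)] If $\eps=2^{-\ell}$ for an integer $\ell\ge2$ and $\delta=\eps^3/(8\ell)$, then $\opt(I_\delta)\le\opt+21\eps$.
\end{enumerate}
\end{theorem}

In a \emph{preemptive schedule}, each job is cut into finitely many \emph{pieces} of positive length, which are scheduled as separate jobs of its class.
A job is \emph{broken} if it has more than one piece.
Take an optimal schedule for $I$, and fill the time used by the tiny jobs of each class with the packets of this class, from left to right.
This yields our starting point.

\begin{observation}\label{obs:start}
There is a preemptive schedule for $I_\delta$ with makespan at most $\opt$ in which only packets are broken, and each packet ends before the next packet of its class starts.
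\end{observation}

\subsection{Reducing the Number of Broken Jobs}

We will shift work continuously between the pieces of the broken jobs.
The main point is that the classes never obstruct this.
When two pieces of a class are about to overlap, one ends exactly when the other starts, and we can put them on the same machine.

\begin{lemma}\label{lem:reduce}
Consider a preemptive schedule on $b$ machines within $[0,T]$ that has $F$ broken jobs, each of size at most $\sigma>0$.
Let some unbroken jobs that start at $0$ be marked \emph{initial}, and let some other unbroken jobs that end at $T$ be marked \emph{final}.
Then there is a preemptive schedule on $b$ machines within $[0,T+2\sigma]$ with at most $\min\{b,F/4\}$ broken jobs, in which unbroken jobs stay unbroken, initial jobs start at $0$, and final jobs end at $T+2\sigma$.
\end{lemma}

\begin{proof}
Fill each idle interval in $[0,T]$ with a dummy job that forms its own class.
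We call a preemptive schedule of the resulting jobs \emph{admissible} if it has three properties.
\begin{itemize}
\item Each machine $i$ is busy exactly during an interval $[0,L_i)$ with $L_i\le T+2\sigma$.
\item Originally unbroken jobs are unbroken, initial jobs start at $0$, and each final job is the last piece both on its machine and in its class.
\item Writing $|x|$ for the length of a piece $x$, we have
\[
\Phi:=\sum_{i=1}^b(L_i-T)^2+\sum_j\Big(p_j^2-\sum_{x\text{ piece of }j}|x|^2\Big)\le F\sigma^2 .
\]
\end{itemize}
The given schedule is admissible.
A \emph{link} is a pair of pieces of one class that are consecutive on a machine, and machine $i$ is \emph{full} if $L_i=T+2\sigma$.
We choose an admissible schedule with the fewest pieces, subject to this with the most links, and subject to both with the most full machines.

\begin{claim}
Any two pieces of one class on different machines are a positive time apart.
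\end{claim}

Otherwise, a piece $x$ ends at some time $t>0$, and a piece $y$ of the same class starts at $t$ on another machine.
Exchange everything that the two machines process from time $t$ on.
This changes neither the starting times nor the multiset of loads.
Only $x$ and the old predecessor of $y$ change their successor on the machine.
Neither of them is final, so the schedule stays admissible.
The old successor of $x$, if there is one, runs in parallel with $y$, and the old predecessor of $y$ runs in parallel with $x$.
Both therefore lie outside the class of $x$ and $y$, and no link is lost.
We gain the link $(x,y)$, a contradiction.

\begin{claim}
There are at most as many broken jobs as full machines.
\end{claim}

Let $H$ be the bipartite multigraph on the broken jobs and the machines in which each piece of a broken job is an edge.
Suppose first that $H$ is a forest in which each component has at most one machine that is not full.
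A component with $k$ jobs has at least $2k$ edges, hence at least $k+1$ machines, and hence at least $k$ full machines.
So the claim holds in this case.

Otherwise, $H$ contains a cycle (possibly two parallel edges) or a path between two distinct machines that are not full.
Along this cycle or path, we alternately add $z$ and $-z$ to the lengths of the pieces.
On each machine we keep the order of the pieces and leave no idle time.
All job sizes are preserved.
So are all loads, except that the two ends of a path change by $z$ and $-z$.
Thus $\Phi$ is a polynomial of degree at most two in $z$.
If $e\ge2$ edges are involved, the coefficient of $z^2$ is $-e$ for a cycle and $2-e$ for a path.
So $\Phi$ is concave, and after possibly reversing all signs it is nonincreasing for $z\ge0$.

Increase $z$ from $0$ until a piece reaches length zero, another machine becomes full, or two pieces of one class on different machines touch.
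This happens at a finite value, which is positive by the first claim.
Starting times change continuously, so the pieces of each class keep their order and do not overlap.
After deleting pieces of length zero, the schedule is admissible.
If a piece has vanished, there are fewer pieces.
If not, all links and full machines are still present, and either there is a new full machine or the exchange above creates a new link.
Each case contradicts our choice, which proves the claim.

Each full machine contributes $4\sigma^2$ to $\Phi$, and all terms of $\Phi$ are nonnegative.
Hence at most $\min\{b,F/4\}$ machines are full.
It remains to delete the dummy jobs and to delay each final job until it ends at $T+2\sigma$, which the second property allows.
\end{proof}

After $h\ge1$ applications of the lemma, the schedule has grown by $2h\sigma$ and at most $b/4^{h-1}$ jobs are broken.
Starting from Observation~\ref{obs:start} with $b=m$, $\sigma=2\delta$, and $h=\floor{\log_4m}+2$, we obtain Theorem~\ref{thm:structure}(a).

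\subsection{A Bound Independent of the Number of Machines}

For part (b), we apply Lemma~\ref{lem:reduce} only $\Oh(\log(1/\eps))$ times, but separately in short time windows.
The few classes that still have a broken packet in a window then get a machine of their own there.

\subparagraph{Choosing the Parameters.}
Let $\eps=2^{-\ell}$ with $\ell\ge2$, and set
\[
h=8\ell,\qquad \delta=\eps^3/h,\qquad w=\eps^2,\qquad K=3/\eps^2,\qquad r=2K/\delta^2 .
\]
Note that $r=384\,\ell^2\,2^{8\ell}\le 2^{16\ell-2}=4^{h-1}$.
A job of $I_\delta$ is \emph{big} if its size exceeds $\eps$, and \emph{small} otherwise.
We cut time into \emph{windows} of length $w$.
A \emph{cell} is one machine during one window.
The next lemma will be used to empty cells without taking much from any class.

\begin{lemma}\label{lem:select}
Consider finitely many disjoint groups of $r$ cells.
Suppose that each of these cells has a \emph{content}, which is a set of jobs of $I_\delta$ with total size at most $3\eps$, and that each job lies in at most $K$ contents.
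Then we can select one cell from each group such that no class has jobs in two selected contents.
\end{lemma}

\begin{proof}
Join two cells if some class has a job in both contents.
Every content and every class has total size at most $1$, and so has at most $1/\delta$ jobs.
Hence all degrees are at most $K/\delta^2=r/2$.
Haxell's theorem~\cite{Haxell} states that if the vertices of a graph with degrees at most $\Delta$ are partitioned into sets of size at least $2\Delta$, then some independent set meets each of these sets.
Such an independent set gives the selection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(b)]
We turn the schedule from Observation~\ref{obs:start} into a timetable in three steps.

\begin{step}[Aligning the big jobs]
Multiply all starting times by $1+2\eps$.
A piece of length $x$ now has an interval of length $(1+2\eps)x$ to itself, both on its machine and in its class.
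For a big job, this length is at least $x+2w$.
The interval therefore contains consecutive windows of total length at least $x$, and we let the job occupy exactly these windows.
The schedule lies within $\kappa=\ceil{(1+2\eps)\opt/w}\le K$ windows.

Discard every packet that is processed in more than one window.
For each class and each window border, at most one packet is processed on both sides of the border.
So each class loses at most $2\delta K\le\eps$.
\end{step}

\begin{step}[Repairing most packets]
A cell is \emph{blocked} if a single job occupies all of it, and \emph{open} otherwise.
Consider a window with $b$ open cells.
They contain only small jobs, they contain all packets of the window, and they share no class with its blocked cells.
We view the parts of jobs inside them as a preemptive schedule on $b$ machines.
If a job crosses the left or the right border of the window, we treat its part as an unbroken job that is initial or final, respectively.
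No part is both, since its cell is open.

Apply Lemma~\ref{lem:reduce} $h$ times with $\sigma=2\delta$.
The window grows to length $w'=w+4h\delta=\eps^2+4\eps^3\le\eps$, and at most $b/4^{h-1}\le b/r$ of its packets remain broken.
Each blocked cell stays fully occupied by its job.
We do this for all windows and concatenate them.
Thanks to the marks, every remaining job other than a broken packet occupies a single time interval that is at least as long as its size.
It may change its machine at a window border, but this does not matter for a timetable.
\end{step}

\begin{step}[Repairing the other packets]
Let the content of an open cell consist of the jobs that have a part in it, except for the broken packets.
At most two of these jobs leave the window, so the content has size at most $w'+2\eps\le3\eps$.
Each job lies in at most one content per window.
Give each broken packet its own group of $r$ open cells in its window, select cells by Lemma~\ref{lem:select}, and discard all jobs in the selected contents.
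Each class loses at most $3\eps$.

In each window, take out all parts of the classes that have a broken packet in this window.
Now the selected cells are empty.
Put each such class into the cell selected for one of its broken packets.
An initial part goes to the left end, a final part goes to the right end, and everything else goes in between, with each packet in one piece.
The parts fit because they did not overlap before.
\end{step}

Now every remaining job occupies a single interval.
After shortening the jobs to their sizes, we have a timetable for $I_\delta$ with makespan at most
\[
\kappa w'\le(1+2\eps)\opt+w+4\eps^3K\le\opt+17\eps .
\]
It misses at most $4\eps$ of each class, so Lemma~\ref{lem:complete} gives the bound.
\end{proof}

\section{Approximation Schemes}\label{sec:schemes}

In this section we prove Theorem~\ref{thm:main}.
It suffices to reach the ratio $1+30\eps$ for $\eps=2^{-\ell}$ with $\ell\ge2$.
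We begin with the bound that does not depend on $m$, and keep the parameters $h,\delta,w,K,r$.
The algorithm chooses starting times class by class.
It counts the running big jobs exactly on a coarse grid, and the running small jobs approximately on a fine grid.

\subsection{Simplification}

\subparagraph{Rounding and Configurations.}
Let $\gamma=\eps\delta$ and $D=3/\gamma=24\ell/\eps^4$.
We cut $[0,3)$ into $D$ \emph{slots} of length $\gamma$.
Both $w$ and $\eps$ are multiples of $\gamma$.
In $I_\delta$, we round the big sizes up to multiples of $w$ and the small sizes up to multiples of $\gamma$.
Each size grows by a factor of at most $1+\eps$, and small sizes stay at most $\eps$.
The \emph{type} of a class is the multiset of its rounded sizes.
In units of $\gamma$, a type is a partition of an integer that is at most $D$.
Hence the number of possible types is $N=2^{\Oh(\sqrt D)}$.

Fix a number $\kappa\le K$ of windows.
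A \emph{configuration} of a class places its rounded jobs in $[0,\kappa w)$ without overlap, except that small jobs of total rounded size at most $3\eps$ may be omitted.
Big jobs start at window borders and small jobs at slot borders.
We identify jobs of equal size, so classes of the same type have the same configurations.
There are at most $3^D$ of them, since each slot is idle, starts a job, or continues one.

Given configurations for some classes, let $B_k$ be the number of big jobs running in window $k$, and let $S_t$ be the number of small jobs running in slot $t$.
We call $(B,S)$ their \emph{profile}.

\subparagraph{Creating Room for Counting Errors.}
We will guess a number $U_k$ of machines that are reserved for small jobs in window $k$.
Let $\rho=1/(3r)$, and let $\mathcal U$ consist of $0$ and all numbers $\floor{(1+\rho)^i}\le m$ with integer $i\ge0$.

\begin{lemma}\label{lem:room}
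There are $\kappa\le K$ with $\kappa w\le\opt+26\eps$, a vector $U\in\mathcal U^\kappa$, and configurations for all classes whose profile $(B^*,S^*)$ satisfies
\begin{equation}\label{eq:room}
B^*_k\le m-U_k\quad\text{and}\quad\floor{(1+\rho)S^*_t}\le U_k
\qquad\text{for each window $k$ and each slot $t$ in it.}
\end{equation}
\end{lemma}

\begin{proof}
Multiply the starting times of an optimal schedule for $I_\delta$ by $1+2\eps$.
Each big job gains at least $2w$ of room and each small job at least $2\gamma$.
So we can move each job to the next border of its kind and give it its rounded size.
Let $\kappa=\ceil{(1+2\eps)\opt(I_\delta)/w}$.
Both bounds on $\kappa$ follow from $\opt(I_\delta)\le\min\{2,\opt+21\eps\}$.

In window $k$, there are $b_k=m-B^*_k$ cells without a big job, and we form $\floor{b_k/r}$ disjoint groups of $r$ such cells.
The content of a cell is the set of jobs that meet it, which has rounded size at most $w+2\eps\le3\eps$.
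Apply Lemma~\ref{lem:select} to the groups of all windows and omit the selected contents.
This gives a configuration for each class.
The maximum $s_k$ of $S^*_t$ over the slots of window $k$ is at most $b_k-\floor{b_k/r}$.

If $s_k=0$, let $U_k=0$.
Otherwise, let $U_k=\floor u$ for the power $u$ of $1+\rho$ with $(1+\rho)s_k\le u<(1+\rho)^2s_k$.
Since $(1+\rho)^2\le1+1/r$, we get $U_k\le s_k+\floor{s_k/r}\le b_k$, and \eqref{eq:room} follows.
\end{proof}

\subparagraph{Bundling the Classes.}
Let $d=K+D+1$, $g=\ceil{2d\log(4d)}$, and $\Lambda=2gN$.
We divide the classes of each type into \emph{bundles}.
While $R>0$ of them are left, we form a bundle whose cardinality is the largest power of two not exceeding $\ceil{R/g}$.

\begin{lemma}\label{lem:bundle}
For each $i\ge0$, the bundles of cardinality at most $2^i$ contain fewer than $\Lambda2^i$ classes in total.
Moreover, every profile of configurations for all classes can also be attained by configurations that are constant on each bundle.
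\end{lemma}

\begin{proof}
When the first bundle of cardinality at most $2^i$ is formed for a type, we have $R<g2^{i+1}$.
Summing over the types gives the first statement.

By the theorem of Eisenbrand and Shmonin~\cite{ES}, a nonnegative integer combination of vectors from a set $V\subseteq\{0,1\}^d$ is also such a combination of at most $2d\log(4d)$ vectors from $V$.
For each type, we apply this to the profiles of its single configurations, extended by an entry $1$ that counts the classes.
So we may assume that each type uses at most $g$ configurations.
Among any $R$ classes of a type, at least $\ceil{R/g}$ then have the same configuration.
As classes of one type are interchangeable, we can serve the bundles in the order in which they were formed.
\end{proof}

\subsection{Dynamic Program}

\begin{lemma}\label{lem:dp}
Given $\kappa$ and $U$, we can in time $(D\log n)^{\Oh(D)}$ either report failure or find a configuration for each bundle such that $B_k\le m-U_k$ and $S_t\le U_k$ for each window $k$ and each slot $t$ in it.
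We do not report failure if \eqref{eq:room} can be satisfied.
\end{lemma}

\begin{proof}
Let $\theta=\ceil{\log\Lambda}+\floor{\log n}+1$ and $\eta=\rho/(2\theta)$, so that $(1+\eta)^\theta\le1+\rho$.
A \emph{partial solution} for a set of bundles gives one configuration to each of them.
Its profile $(B,S)$ counts all classes in these bundles.
Its \emph{signature} is the vector of the values $\floor{\log_{1+\eta}S_t}$, with $-\infty$ for $S_t=0$.
We compute lists of partial solutions in two phases.

In the first phase, we treat each $i\in\{0,\dots,\floor{\log n}\}$ separately.
There are fewer than $\Lambda$ bundles of cardinality $2^i$, and we make them the leaves of a binary tree of depth at most $\ceil{\log\Lambda}$.
The list of a leaf holds all its configurations.
At an inner node, we form all unions of one entry from each child and keep one union for each pair of $B$ and signature.
Here each $B_k$ takes at most $\Lambda$ values.
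Let $\mathcal L_i$ be the list at the root.
If there is no bundle of cardinality $2^i$, it holds just the empty solution.

In the second phase, we start with the empty solution and go through $i=\floor{\log n},\dots,0$.
We form all unions of an entry of the current list with an entry of $\mathcal L_i$, and delete those with $B_k>m-U_k$ for some $k$.
Of the others, we keep one for each pair of signature and capped residual vector
\[
\big(\min\{m-U_k-B_k,\ \Lambda2^i\}\big)_{k\le\kappa}.
\]
Since $B_k$ is a multiple of $2^i$, each coordinate takes at most $\Lambda+1$ values.
In the end we return an entry that satisfies all conditions $S_t\le U_k$, if there is one.

Suppose that \eqref{eq:room} can be satisfied.
By Lemma~\ref{lem:bundle}, we can fix a solution of it that is constant on bundles, and we call it the reference.
Replacing a partial solution by one with the same signature increases each $S_t$ by a factor of at most $1+\eta$.
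By induction over the tree, $\mathcal L_i$ has an entry with the same $B$ as the reference on these bundles, and with $S$ larger by a factor of at most $(1+\eta)^{\ceil{\log\Lambda}}$.

We follow the unions with these entries through the second phase.
We maintain that the current entry satisfies $B_k\le m-U_k$ for all $k$ when it is completed by the reference on the remaining bundles.
Taking the union preserves this property.
So does passing to the union that is kept: in each window, it has either the same $B_k$ or a residual of at least $\Lambda2^i$, and fewer than $\Lambda2^i$ classes remain.
Each round costs one more factor $1+\eta$ in $S$.
So the last list has an entry with $S_t\le(1+\rho)S^*_t$ for all $t$.
As $S_t$ is an integer, \eqref{eq:room} gives $S_t\le U_k$.

Every list has at most $3^D+(\Lambda+1)^K(2+\log_{1+\eta}n)^D$ entries.
We have $\log\Lambda=\Oh(\sqrt D)$, $K\le\sqrt D$, and $1/\eta\le D^{\Oh(1)}\log n$, which gives the running time.
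\end{proof}

\subsection{Algorithm and Analysis}

\subparagraph{Arbitrarily Many Machines.}
We build $I_\delta$, round it, and form the bundles.
We run Lemma~\ref{lem:dp} for all $\kappa\le K$ and $U\in\mathcal U^\kappa$, and keep a successful run with the smallest $\kappa$.
Since $B_k+S_t\le m$, it yields a timetable, and by Lemma~\ref{lem:room} its makespan is at most $\opt+26\eps$.
We apply Lemma~\ref{lem:complete} to the instance that consists of the rounded jobs and the remainders.
Its average load is at most $1+\eps$, and each class misses at most $3\eps+\delta\le4\eps$.
After restoring the sizes and unpacking the packets, we have a schedule for $I$ with makespan at most $\opt+30\eps\le(1+30\eps)\opt$.

The types can be found by bucket sorting the rounded sizes and inserting the sorted classes into a trie with $2^{\Oh(\sqrt D)}$ nodes.
There are at most $K|\mathcal U|^K\le(D\log n)^{\Oh(D)}$ runs, so the total time is $(D\log n)^{\Oh(D)}+\Oh(n)$.
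The first term is $2^{\Oh(D\log D)}$ if $\log n\le D^2$, and $2^{\Oh(\sqrt{\log n}\log\log n)}=\Oh(n)$ otherwise.
As $D\log D=\Oh(\eps^{-4}\log^2(1/\eps))$, this proves the first bound of Theorem~\ref{thm:main}.

\subparagraph{Few Machines.}
Now let $\delta=\eps/(8+4\log_4m)$ and $\gamma=\eps\delta$.
By Theorem~\ref{thm:structure}(a), we have $\opt(I_\delta)\le\opt+\eps$.
We round all sizes of $I_\delta$ up to multiples of $\gamma$, which increases the optimum by a factor of at most $1+\eps$, and so by at most $2\eps$.
The rounded instance has $n'\le m/\delta=\Oh(\eps^{-1}m\log m)$ jobs.
It has an optimal schedule that starts all jobs at multiples of $\gamma$ and lies within $D'=\ceil{3/\gamma}=\Oh(\eps^{-2}\log m)$ slots.
We solve it exactly in one of two ways.

The first way adds one class at a time, in each of its at most $3^{D'}$ placements, and records which vectors in $\{0,\dots,m\}^{D'}$ occur as the numbers of running jobs.
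This finds an optimal timetable in time $2^{\Oh(\eps^{-2}\log^2m)}$.

The second way uses the appending rule from the proof of Lemma~\ref{lem:complete}, which produces an optimal schedule for some order of the jobs.
The rule depends only on the load and the last job of each machine.
We record these data together with the set of placed jobs, and search the at most
\[
2^{n'}\big((D'+1)(n'+1)\big)^m=2^{\Oh(\eps^{-1}m\log m)}
\]
states in which no load exceeds $D'\gamma$.

In both cases, Lemma~\ref{lem:complete} adds the remainders in time $\Oh(n+D')$, and the makespan is at most $\opt+4\eps$.
This completes the proof of Theorem~\ref{thm:main}.

\section{Inapproximability Results}\label{sec:hard}

We now prove Theorem~\ref{thm:hard} by a reduction from \textsc{3-Partition}, which is strongly NP-hard~\cite{GJ}.
Its input consists of positive integers $A$ and $a_1,\dots,a_{3q}\in(A/4,A/2)$ with $\sum_i a_i=qA$.
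The question is whether the $a_i$ can be divided into $q$ sets of sum $A$.
Our instances have one class of \emph{resource jobs}.
All other jobs are \emph{free}, that is, alone in their class.
We first prescribe the machine of every job and afterwards enforce this assignment through the sizes.

\subparagraph{Prescribed Machines.}
Let $Y=qA+1$, $X=qY+1$, and $T_0=q(X+Y+A)$.
Machine $i$ has to process the following set $J_i$.
\begin{center}
\begin{tabular}{c|l|l}
 & resource jobs & free jobs\\ \hline
$J_1$ & $q$ of size $X$ & $q$ of size $Y+A$\\
$J_2$ & $q$ of size $Y$ & $q-1$ of size $X+A$, one of size $X$, one of size $A$\\
$J_3$ & \emph{items} of sizes $a_1,\dots,a_{3q}$ & $q$ of size $X+Y$
\end{tabular}
\end{center}
Each $J_i$ has total size $T_0$, and so does the class of resource jobs.

\begin{lemma}\label{lem:dedicated}
The \textsc{3-Partition} instance is solvable if and only if some schedule with makespan at most $T_0$ processes each $J_i$ on machine $i$.
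\end{lemma}

\begin{proof}
Given a solution, let the resource serve a job of size $X$, a job of size $Y$, and a set of items with sum $A$, and repeat this $q$ times.
Each gap on a machine is filled exactly by one free job.
We call this the \emph{canonical schedule}.

Conversely, in a schedule with makespan at most $T_0$, the machines and the resource are busy throughout $[0,T_0)$.
Let $t$ be a time at which a resource job $j$ starts or ends.
Then
\[
t=xX+yY+s,
\]
where $x$ and $y$ count the resource jobs of $J_1$ and $J_2$ completed by time $t$, and $s\le qA$ is the total size of the completed items.
The time $t$ is also the total size of the completed jobs on the machine of $j$.
Comparing the two expressions, and using $Y>qA$ and $X>qY$, we obtain the following for some integer $0\le k\le q$.
\begin{itemize}
\item If $j\in J_1$, then $t=xX+k(Y+A)$. So $(y-k)Y=kA-s$, which forces $k=y$ and $s=yA$.
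\item If $j\in J_2$, then $t=yY+k(X+A)+\alpha X+\beta A$ with $k\le q-1$. Here $\alpha,\beta\in\{0,1\}$ indicate whether the free jobs of size $X$ and $A$ are completed. So $(x-k-\alpha)X=(k+\beta)A-s$, which forces $k=x-\alpha$ and $s=(x+\beta-\alpha)A$.
\item If $j\in J_3$, then $t=s+k(X+Y)$. So $(x-k)X=(k-y)Y$, which forces $x=y$.
\end{itemize}
Consider a maximal run of consecutive items in the sequence of resource jobs.
During the run, $x$ and $y$ are constant, and they are equal by the third case.
Each end of the run is time $0$, time $T_0$, or a time at which a resource job of $J_1\cup J_2$ starts or ends.
So at each end we have $s=xA$ or $s=(x+\beta-\alpha)A$, and the run has total size $A$ or $2A$.
Size $2A$ would need $\alpha=1$ at its start and $\alpha=0$ at its end, which is impossible.
Hence the runs form a solution.
\end{proof}

\subparagraph{Enforcing the Assignment.}
Let $n_i=|J_i|\le4q$, $Q=12q+1$, $W=Q^3$, and $Z=3qW$.
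We fix one job $j_i\in J_i$ for each $i$.
Every job $j$ gets a \emph{tag} $\tau_j$, which is a number with three digits in base $Q$.
For $j\in J_i$, digit $i$ is $1$.
Its other digits are $0$, except that digit $i'$ of $j_i$ is $n_{i'}$ for both $i'\ne i$.
The tags of each $J_i$ sum to $G=n_1+n_2Q+n_3Q^2$.
Over all jobs, digit $i$ sums to $3n_i<Q$.
So adding tags of distinct jobs never causes a carry, and every such sum is below $W$.

The tags shift the machines against each other, and we add pauses to compensate.
In the canonical schedule, the resource changes its machine at $3q-1$ \emph{switching times}.
These times and the gaps for the free jobs depend only on $q$, $X$, $Y$, and $A$, so we can assign the free jobs to the gaps without knowing a solution.
For a free job $j$, let $e_j$ be the number of switching times in its gap, endpoints included.
For a resource job, let $e_j=0$.
On each machine, every switching time lies in exactly one closed gap, so the $e_j$ sum to $3q-1$ over each $J_i$.

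Our MSRS instance has three machines, the same classes as before, and the sizes
\[
\hat p_j=Zp_j+We_j+\tau_j .
\]
Each $J_i$ now has total size $T=ZT_0+(3q-1)W+G<Z(T_0+1)$.

\begin{lemma}\label{lem:identical}
The \textsc{3-Partition} instance is solvable if and only if this instance has a schedule with makespan at most $T$.
\end{lemma}

\begin{proof}
Given a solution, scale the canonical schedule by $Z$ and insert a pause of length $W$ at each switching time.
With the sizes $Zp_j+We_j$, the free jobs fill the enlarged gaps exactly, and resource jobs on different machines are at least $W$ apart.
Now add the tags, keeping the order on each machine.
Every start and every end is delayed by an amount between $0$ and $G<W$.
So no conflict arises, and the makespan is $T$.

Conversely, in a schedule with makespan at most $T$, each machine has load exactly $T$.
Reducing modulo $W$ shows that its tags sum to $G$.
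As there are no carries, digit $i'$ sums to $n_{i'}$ on each machine.
The job $j_i$ alone exhausts this amount for both $i'\ne i$, so its machine has no job outside $J_i$.
Having load $T$, this machine processes all of $J_i$.

Finally, return to the sizes $p_j$ and replace each starting time $t(j)$ by $\floor{t(j)/Z}$.
Since $t(j)+\hat p_j\le t'$ implies $\floor{t(j)/Z}+p_j\le\floor{t'/Z}$, we get a valid schedule with makespan at most $\floor{T/Z}=T_0$.
Now Lemma~\ref{lem:dedicated} applies.
\end{proof}

All sizes are polynomial in $q$ and $A$, so MSRS is strongly NP-hard for $m=3$.
For $m>3$, we add $m-3$ free jobs of size $T$.
A $(1+\eps)$-approximation with $\eps=1/(T+1)$ decides whether $\opt\le T$, and so an FPTAS would imply $\mathrm P=\mathrm{NP}$.
Since \textsc{3-Sat} reduces in polynomial time to unary \textsc{3-Partition}, there is also a constant $c>0$ such that ETH excludes the running time $2^{\Oh((1/\eps)^c)}|I|^{\Oh(1)}$ already for $m=3$.

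\subparagraph{Two Machines.}
This case follows directly from two classical results.
Ignore the classes and use the FPTAS of Sahni~\cite{Sahni} to assign the jobs to the machines with loads $L_1,L_2\le(1+\eps)\opt$.
Merging the jobs of each class on each machine gives a two-machine open shop whose jobs are the classes.
The algorithm of Gonzalez and Sahni~\cite{GS} schedules it in linear time with makespan $\max\{L_1,L_2,\max_cp(c)\}\le(1+\eps)\opt$.
This completes the proof of Theorem~\ref{thm:hard}.

\section{Conclusion}

We have determined which kinds of approximation schemes MSRS admits.
There is an EPTAS with linear dependence on $n$ for arbitrary $m$, and unless $\mathrm P=\mathrm{NP}$, there is an FPTAS only for $m\le2$.
Under ETH, the best possible dependence on the accuracy has the form $2^{(1/\eps)^{\Theta(1)}}$, both for arbitrary $m$ and for each fixed $m\ge3$.

We have not determined the power of $1/\eps$ in this exponent.
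For arbitrary $m$, it lies between $1$, by \cite{CJZ}, and $4$, by Theorem~\ref{thm:main}.
A natural step towards closing this gap is to decide whether the factor $\log m$ in Theorem~\ref{thm:structure}(a) can be replaced by a constant.

\begin{thebibliography}{99}

\bibitem{CJZ} L.~Chen, K.~Jansen, and G.~Zhang. On the optimality of approximation schemes for the classical scheduling problem. In \emph{Proc. SODA}, 2014.

\bibitem{DJMPR} M.~A. Deppert, K.~Jansen, M.~Maack, S.~Pukrop, and M.~Rau. Scheduling with many shared resources. In \emph{Proc. IPDPS}, 2023. arXiv:2210.01523.

\bibitem{Dosa} G.~D\'osa, H.~Kellerer, and Z.~Tuza. Restricted assignment scheduling with resource constraints. \emph{Theor. Comput. Sci.}, 760, 2019.

\bibitem{ES} F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.}, 34, 2006.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

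\bibitem{GS} T.~Gonzalez and S.~Sahni. Open shop scheduling to minimize finish time. \emph{J. ACM}, 23, 1976.

\bibitem{Haxell} P.~E. Haxell. A note on vertex list colouring. \emph{Combin. Probab. Comput.}, 10, 2001.

\bibitem{Hebrard} E.~Hebrard, M.-J. Huguet, N.~Jozefowiez, A.~Maillard, C.~Pralet, and G.~Verfaillie. Approximation of the parallel machine scheduling problem with additional unit resources. \emph{Discrete Appl. Math.}, 215, 2016.

\bibitem{HJRS} S.~Henning, K.~Jansen, M.~Rau, and L.~Schmarje. Complexity and inapproximability results for parallel task scheduling and strip packing. \emph{Theory Comput. Syst.}, 64, 2020. arXiv:1705.04587.

\bibitem{Jansen} K.~Jansen. An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761, 2026.

\bibitem{JKPT} K.~Jansen, K.~Kahler, L.~Pirotton, and M.~Tutas. New algorithm for combinatorial $n$-folds and applications. Preprint, 2024.

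\bibitem{JR} K.~Jansen and L.~Rohwedder. On integer programming, discrepancy, and convolution. \emph{Math. Oper. Res.}, 48, 2023.

\bibitem{KS} H.~Kellerer and V.~A. Strusevich. Scheduling parallel dedicated machines under a single non-shared resource. \emph{European J. Oper. Res.}, 147, 2003.

\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Program.}, 46, 1990.

\bibitem{Sahni} S.~Sahni. Algorithms for scheduling independent tasks. \emph{J. ACM}, 23, 1976.

\bibitem{Spencer} J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.}, 289, 1985.

\bibitem{Strusevich} V.~A. Strusevich. Approximation algorithms for makespan minimization on identical parallel machines under resource constraints. \emph{J. Oper. Res. Soc.}, 72, 2021.

\bibitem{Woeginger} G.~J. Woeginger. When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)? \emph{INFORMS J. Comput.}, 12, 2000.

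\end{thebibliography}

\end{document}
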